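\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{ithm}{Theorem}
\newtheorem{icor}[ithm]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lm}[prop]{Lemma}
\newtheorem*{cthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\Kg}{K^{\mathrm{gal}}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\cyc}{cyc}
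\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Tr}{Tr}

\title{Mod-$\ell$ Determinant Characters of an Abelian Variety\\ and CM Types of the Same Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be an abelian variety of dimension $g$ over a number field $K$. Larson and Vaintrob showed that, for large $\ell$, a power of the determinant of any subquotient of $A[\ell]$ comes from a CM type. Their bound on the dimension of this type is exponential in $g$, and they expected that dimension $g$ should suffice. We show that this is false for a single CM type and true for a family. Over an extension of $K$ of degree bounded in terms of $g$, one family of CM types of total dimension at most $g$ accounts for a fixed power of all these determinants at once. The result is unconditional, and holds as soon as $\ell$ exceeds a power of the discriminant of $K$.

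We also extend the theorem of Larson and Vaintrob to the \'etale cohomology, in every degree, of smooth projective varieties, with no hypothesis on their reduction.
\end{abstract}

\section{Introduction}

Let $K$ be a number field of degree $n$ and absolute discriminant $\Delta_K$, and let $A/K$ be an abelian variety of dimension $g$. Following Larson and Vaintrob \cite{LV}, we call the determinant of a $d$-dimensional subquotient of the $G_K$-module $A[\ell]\otimes\Fb_\ell$ a \emph{mod-$\ell$ associated character} of $A$ of degree $d$. The \emph{$\ell$-adic associated characters} are defined in the same way from $V_\ell(A)\otimes\Qb_\ell$. We allow $d=0$.

For elliptic curves, the mod-$\ell$ characters are central to Serre's open image theorem \cite{Serre} and to Mazur's theorem on rational isogenies \cite{Mazur}. Momose \cite{Momose} listed their possible shapes over any number field. In every dimension the $\ell$-adic characters come from endomorphisms, by the theorems of Faltings. One expects that for $\ell$ large, in terms of $K$ and $g$ alone, nothing essentially new appears modulo $\ell$.

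The main theorem of \cite{LV} is a step in this direction. It is phrased in terms of \emph{CM types} $(F,T)$. Here $F$ is $\Q$ or a CM field, and $T$ records the action of $F$ on the Lie algebra of an abelian variety $B$ with multiplication by $F$. The \emph{dimension} of the type is $\dim B$, and its \emph{weight} is $m=2\dim B/[F:\Q]$. Over any field over which the type is \emph{rational}, it has a character $\psi_{F,T}$, defined up to the group $\mu(F)$ of roots of unity in $F$. (The definitions are in Section~\ref{sec:cm}.) Larson and Vaintrob prove that for $\ell$ outside a finite set depending on $K$ and $g$, each mod-$\ell$ associated character $\psi$ of degree $d$ satisfies, possibly after being replaced by $\cyc_\ell^d\psi^{-1}$,
\begin{equation}\label{eq:LV}
\psi^a\equiv\psi_{F,T}^b,\qquad \dim(F,T)\le\frac d2\binom{2g}{d},
\end{equation}
with $a>0$ and $b$ bounded in terms of $g$. Under the Generalized Riemann Hypothesis (GRH) they bound the product of the exceptional primes by a quantity which is exponential in the regulator and class number of $K$. They note that their method also gives a weaker unconditional bound.

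The introduction of \cite{LV} leaves two problems open. The first is to show that \eqref{eq:LV} holds with $\dim(F,T)\le g$ and $a=b=c_g$, where
\[c_g=\lcm\{N:\varphi(N)\le 2g\}.\]
The authors expected such a statement but could not prove it, even under GRH. The second is to treat the higher cohomology of smooth varieties, where a theory of semistable reduction is lacking. We address both.

\medskip

Taken literally, the bound $\dim(F,T)\le g$ is false for every $g\ge2$: a single CM type may need dimension $2^{g-1}g$ (Proposition~\ref{prop:example}). Nevertheless, one abelian variety of dimension $g$ always suffices, and it serves for all the characters of $A$ simultaneously.

\begin{ithm}\label{thm:simple}
Let $c=c_g$. There is an effectively computable constant $C=C(n,g)$, and there are a finite extension $K^\sharp/K$ and a finite set $\mathcal B$ of $g$-dimensional CM abelian varieties over $K^\sharp$, depending only on $K$ and $g$, with the following property. For every prime $\ell>(2\Delta_K)^C$ and every $A/K$ of dimension $g$, there is $B\in\mathcal B$ such that each mod-$\ell$ associated character $\psi$ of $A$ satisfies
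\begin{equation}\label{eq:simple}
\psi^c\equiv\psi'_1\cdots\psi'_c\quad\text{on }G_{K^\sharp}
\end{equation}
for some $\ell$-adic associated characters $\psi'_1,\dots,\psi'_c$ of $B$.
\end{ithm}

Our main theorem is the following version in terms of CM types. It controls the field extension, and hence the contribution of the class group of $K$.

\begin{ithm}\label{thm:main}
Let $c=c_g$. There are effectively computable constants $C=C(n,g)$ and $C_1=C_1(g)$ with the following property. Let $\ell>(2\Delta_K)^C$ be prime and let $A/K$ have dimension $g$. Then there are an extension $L/K$ of degree at most $C_1$, an integer $t\ge0$, and CM types $(F_j,T_j)$ of weights $m_j\ge1$, rational over $L$ and with $F_j\subset\Kg$, such that
\[t+\sum_j\dim(F_j,T_j)=g,\]
and such that every mod-$\ell$ associated character $\psi$ of $A$, of degree $d$ say, satisfies
\begin{equation}\label{eq:main}
\psi^c\equiv\cyc_\ell^{ck}\cdot\prod_j\ \prod_{\tau\in\Hom(F_j,\Qb)}\big(\tau\psi_{F_j,T_j}\big)^{ck_{j,\tau}/m_j}\quad\text{on }G_L
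\end{equation}
for some integers $0\le k_{j,\tau}\le m_j$ and $0\le k,k'\le t$ with $k+k'+\sum k_{j,\tau}=d$. The field $L$ is an unramified abelian extension of a field lying between $K$ and $\Kg$.
\end{ithm}

Each $c/m_j$ is an integer divisible by $\#\mu(F_j)$, so the right side of \eqref{eq:main} is a well-defined character. If $K$ is Galois over $\Q$ and its class number has no prime factor at most $C_1$, then $L=K$.

Since $[F_j:\Q]\le2g$, we obtain the following. The theorem of \cite{LV} gives a conclusion of this kind when CM fields of degree up to $\binom{2g}{d}$ are excluded.

\begin{icor}\label{cor:cyc}
Suppose that $\Kg$ contains no CM field of degree at most $2g$, and let $\ell>(2\Delta_K)^C$. If $\psi$ is a mod-$\ell$ associated character of degree $d$ of a $g$-dimensional $A/K$, then $\psi^{c_g}\cyc_\ell^{-ac_g/2}$ has order at most $C_1$ for some integer $0\le a\le2d$.
\end{icor}

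The full expectation of \cite{LV}, corrected to allow products of CM types, is that the $c$ characters on the right of \eqref{eq:simple} can be taken equal. We do not prove this in general. Remark~\ref{rem:limit} shows that the local conditions we impose on a character do not force equal exponents. We do obtain equal exponents for a set of primes $\ell$ of positive density, and the full expectation when $A$ is ordinary at one small prime.

\begin{ithm}\label{thm:equal}
Let $c=c_g$. One can choose $C$ and $K^\sharp$ in Theorem~\ref{thm:simple} so that the following also hold, for all $\ell>(2\Delta_K)^C$ and all $A/K$ of dimension $g$.
\begin{enumerate}
\item Suppose that $\ell$ splits completely in $K(\mu_c)$, or that $A$ is semistable at the primes above $\ell$. Then each mod-$\ell$ associated character $\psi$ of degree $d$ satisfies $\psi^c\equiv(\psi')^c$ on $G_{K^\sharp}$, where $\psi'$ is an $\ell$-adic associated character of an abelian variety over $K^\sharp$. Its dimension is at most $d\binom{2g}{d}$, and at most $g$ if $d=1$.
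\item Suppose that there is a prime $v$ of $K$ with $K_v=\Q_p$ and $p\le\ell^{1/C}$, at which the abelian part of the potential semistable reduction of $A$ is ordinary. Then there is a $g$-dimensional $B/K^\sharp$ such that every mod-$\ell$ associated character $\psi$ of $A$ satisfies $\psi^c\equiv(\psi')^c$ on $G_{K^\sharp}$, for an $\ell$-adic associated character $\psi'$ of $B$.
\end{enumerate}
\end{ithm}

The semistable case of (1) is essentially contained in \cite{LV}. The split case uses the kind of congruence argument which gives $\ell\equiv3\pmod4$ for elliptic curves in \cite{Mazur,Momose,LV}; see also \cite[\S4]{OT}.

We turn to the second problem. Write $H_r(X,\F_\ell)$ for the dual of $H^r(X_{\overline K},\F_\ell)$, so that $H_1(A,\F_\ell)=A[\ell]$.

\begin{ithm}\label{thm:higher}
Given $k$ and $\delta$, there is a positive integer $u$, and for each $n$ a constant $C$, with the following property. Let $X$ be a smooth, geometrically connected, projective variety over $K$ of dimension $k$ and degree $\delta$. Let $\ell>(2\Delta_K)^C$, and let $\psi$ be the determinant of a subquotient of $H_r(X,\F_\ell)\otimes\Fb_\ell$, for any $r$. Then
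\[\psi^{eu}\equiv\psi_{F,T}^u\quad\text{on }G_K\]
for a positive integer $e$ and a CM type $(F,T)$ rational over $K$. Both $e[F:\Q]$ and $\dim(F,T)$ are bounded in terms of $k$ and $\delta$.
\end{ithm}

Larson and Vaintrob remark that their method applies when $X$ has good reduction everywhere. Ozeki and Taguchi \cite{OT} restrict the constituents of higher cohomology modulo $\ell$ under hypotheses on the reduction at $\ell$ and at an auxiliary prime. We follow them in using Caruso's bound on tame inertia weights.

Finally, the list of CM types can be made independent of the discriminant. This uses the following statement.
\begin{itemize}
\item[(Z)] There is $\theta<1$ such that no Dedekind zeta function has a zero with real part greater than $\theta$.
\end{itemize}
It follows from GRH. Unconditional proofs are given in recent preprints of Cureton and Thorner \cite{CT} and of Liu \cite{Liu}, which extend \cite{OAI}. As these are preprints, we keep (Z) as an explicit hypothesis. It is used only in the next theorem.

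\begin{ithm}\label{thm:list}
Assume \textup{(Z)}. Then the CM types in Theorem~\ref{thm:main} can be taken from a finite list depending only on $n$ and $g$.
\end{ithm}

As in \cite{Serre} and \cite{LV}, we compare the action of inertia at $\ell$ with the action of Frobenius at small primes, and find that $\psi^c$ is the reduction of a Hecke character. Three further ideas are needed. To obtain dimension $g$, we keep the whole Frobenius polynomial at a small prime, instead of one product of its roots. We factor it over the Galois field generated by the infinity types of all the $\psi$. Each factor defines a CM type, and an averaging argument expresses every $\psi$ through these types. To reach primes $\ell$ of polynomial size, we combine Lenstra's small generators for $S$-units \cite{Lenstra} with a sieve, so that each generator has boundedly many prime factors. For higher cohomology, we observe that independence of $\ell$ for the individual groups is not needed. A bound on the degrees of the eigenvalues is enough, and this follows from Ochiai's results on alternating traces \cite{Ochiai}.

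Sections~\ref{sec:types} and~\ref{sec:cm} set up types, Hecke characters and CM types. Section~\ref{sec:local} collects the local conditions satisfied by associated characters. Section~\ref{sec:global} contains the global argument and the proofs of Theorems~\ref{thm:simple}, \ref{thm:main} and~\ref{thm:equal}. Section~\ref{sec:higher} treats higher cohomology. In Section~\ref{sec:effective} we prove two estimates used in Section~\ref{sec:global}, and then Theorem~\ref{thm:list}.

\medskip

\emph{Notation.} Number fields are subfields of $\Qb\subset\mathbb C$. We write $G=\Gal(\Qb/\Q)$, $\Kg$ for the Galois closure of $K$, and $\N$ for the absolute norm. For each $\ell$ we fix an embedding $\Qb\to\Qb_\ell$, and write $\lambda$ for the resulting place of $\Qb$. Frobenius elements are arithmetic unless we say otherwise, and $\cyc_\ell$ is the cyclotomic character. We put $c(D)=\lcm\{N:\varphi(N)\le D\}$. Thus $c_g=c(2g)$, and a root of unity of degree at most $D$ has order dividing $c(D)$.

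\section{Types and Hecke Characters}\label{sec:types}

\subsection{Types}

\begin{defi}
A \emph{type} is a locally constant function $S\colon G\to\Q$. It is \emph{integral} if its values are integers. It is a type \emph{on $K$} if it factors through $G/G_K=\Hom(K,\Qb)$. The group $G$ acts on types by $(\tau S)(\sigma)=S(\tau^{-1}\sigma)$, and $F_S$ denotes the fixed field of the stabilizer of $S$. The type $S$ is \emph{balanced of weight $a$} if $S+\iota S=a$ for every complex conjugation $\iota\in G$.
\end{defi}

For $M$ Galois over $\Q$, a type $S$ is a type on $M$ if and only if $F_S\subset M$. In particular $F_S\subset\Kg$ for every type $S$ on $K$. If $S$ is balanced, all complex conjugations act on its orbit by the same map $S'\mapsto a-S'$. Hence $F_S$ is a CM field unless $S$ is constant, in which case $F_S=\Q$.

For an integral type $T$ on $K$, an element $x\in K^\times$ and a fractional ideal $\fa$ of $K$, put
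\[x^T=\prod_{\sigma\in\Hom(K,\Qb)}\sigma(x)^{T(\sigma)},\qquad \fa^T=\prod_{\sigma\in\Hom(K,\Qb)}\sigma(\fa)^{T(\sigma)}.\]
Ideals of different fields are compared after extension to a common field. We have $\tau(x^T)=x^{\tau T}$, so $x^T\in F_T$. Regarding $T$ as a type on an extension $L/K$ amounts to composing these maps with $\N_{L/K}$.

\subsection{Hecke characters}

An \emph{algebraic Hecke character} of $K$ of type $T$ is a homomorphism $\chi$, from the group of ideals prime to some $\mathfrak m$ to $\Qb^\times$, with $\chi((x))=x^T$ for all totally positive $x\equiv1\pmod{\mathfrak m}$. It determines an $\ell$-adic character of $G_K$ with $\Frob_v\mapsto\chi(v)$. We write $\psi\equiv\chi$ if $\psi$ is the reduction of this character. Two Hecke characters of the same type differ by a character of finite order. Their $\ell$-adic characters therefore agree on an open subgroup which does not depend on $\ell$.

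We call $\chi$ \emph{unramified} if it is defined on all ideals and $\chi((x))=x^T$ for all $x\in K^\times$. Then $(\chi(\fa))=\fa^T$ for all $\fa$, as one sees by passing to a principal power of $\fa$. Two unramified characters of the same type differ by a character of $\Cl(K)$.

\subsection{Slopes}

Call a prime $v$ of $K$ above $p$ \emph{of degree one} if $K_v=\Q_p$. For such a prime, choose a valuation $\nu$ of $\Qb$ above $v$, with $\nu(p)=1$. As in Honda--Tate theory, attach to $\alpha\in\Qb^\times$ the type
\[f_\alpha(\sigma)=\nu(\sigma^{-1}\alpha).\]
Then $f_{\alpha\beta}=f_\alpha+f_\beta$ and $f_{\tau\alpha}=\tau f_\alpha$. In particular $F_{f_\alpha}\subset\Q(\alpha)$.

A \emph{$q$-Weil integer of weight $a$}, for $a\in\Z_{\ge0}$, is an algebraic integer all of whose conjugates have absolute value $q^{a/2}$. If $\alpha$ is a $p$-Weil integer of weight $a$, then $\alpha$ is a unit away from $p$, and $f_\alpha$ is nonnegative and balanced of weight $a$.

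\begin{lm}\label{lm:slope}
Let $v$ be a prime of $K$ of degree one, $T$ an integral type on $K$, and $\alpha\in\Qb^\times$. Then $(\alpha)=v^T$ if and only if $\alpha$ is a unit away from $p$ and $f_\alpha=T$.
\end{lm}

\begin{proof}
Since $K_v=\Q_p$, the inclusion is the only embedding $\rho\colon K\to\Qb$ for which $\nu\circ\rho$ lies above $v$. So $\nu(\rho(v))$ is $1$ for the inclusion and $0$ for the other embeddings. Hence $\nu(\sigma^{-1}(v^T))=T(\sigma)$ for all $\sigma\in G$. The valuations $\nu\circ\sigma^{-1}$ are all the valuations of $\Qb$ above $p$, and the lemma follows.
\end{proof}

\section{CM Types and Their Abelian Varieties}\label{sec:cm}

\subsection{The character of a CM type}

\begin{defi}
A \emph{CM type} of weight $m\ge0$ is a pair $(F,T)$, where $F$ is $\Q$ or a CM field, and $T$ is a nonnegative integral type, balanced of weight $m$, with $F_T\subset F$. Its \emph{dimension} is $m[F:\Q]/2$.
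\end{defi}

Suppose that $T$ is a type on $L$. Consider the ideals $\fa$ of $L$ for which there exists $\gamma\in F$ with
\begin{equation}\label{eq:gamma}
(\gamma)=\fa^T,\qquad\gamma\bar\gamma=(\N\fa)^m.
\end{equation}
They form a group. It contains each principal ideal $(x)$, for which we may take $\gamma=x^T$. (If $L$ has a real embedding then $m$ is even, so the sign of the norm of $x$ does not matter.) Let $H_L(F,T)\subset\Cl(L)$ be the corresponding subgroup of the class group.

By Kronecker's theorem, $\gamma$ is unique up to $\mu(F)$. For any multiple $u$ of $\#\mu(F)$ and any $\tau\in\Hom(F,\Qb)$ we may therefore put
\[(\tau\psi_{F,T})^u(\fa)=\tau(\gamma)^u.\]
We say that $(F,T)$ is \emph{rational over $L$} if $T$ is a type on $L$ and $H_L(F,T)=\Cl(L)$. In that case $(\tau\psi_{F,T})^u$ is an unramified Hecke character of $L$ of type $u\cdot\tau T$. Rationality over $L$ implies rationality over every finite extension of $L$.

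In the notation of \cite{LV}, the pair $(F,T)$ corresponds to the representation $\Phi$ of $F$ in which $\sigma^{-1}|_F$ has multiplicity $T(\sigma)$. Rationality over $L$ is their condition $L\supset K_{F,\Phi}$.

If $m\ge1$ and $\dim(F,T)\le g$, then
\[\varphi\big(m\cdot\#\mu(F)\big)\le m\,\varphi(\#\mu(F))\le m[F:\Q]\le2g.\]
Hence $m\cdot\#\mu(F)$ divides $c_g$, as was claimed after Theorem~\ref{thm:main}.

\subsection{Realization by abelian varieties}

By a \emph{CM variety} we mean a product of abelian varieties with complex multiplication in the classical sense, over a number field over which their endomorphisms are defined. If $B$ is a CM variety, then $V_\ell(B)\otimes\Qb_\ell$ is the sum of the $\ell$-adic characters of $2\dim B$ algebraic Hecke characters, which do not depend on $\ell$ \cite[\S7]{ST}. The product of any subfamily of these gives an $\ell$-adic associated character of $B$. Let $\cT(B)$ be the set of types of such products. Then $\cT(B\times B')=\cT(B)+\cT(B')$.

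\begin{lm}\label{lm:realize}
For each CM type $(F,T)$ there is a CM variety $B$ of dimension $\dim(F,T)$ such that $\sum_{\tau\in J}\tau T\in\cT(B)$ for every subset $J\subset\Hom(F,\Qb)$.
\end{lm}

\begin{proof}
Let $m$ be the weight. If $F=\Q$, then $T$ is the constant $m/2$, and we take the $(m/2)$th power of a CM elliptic curve.

If $F$ is a CM field, regard $T(\sigma)$ as a function of $\sigma^{-1}|_F$. Its values at two complex conjugate embeddings add up to $m$. So $T$ is a sum of $m$ functions $T_1,\dots,T_m$, each the indicator function of a classical CM type of $F$. An abelian variety $B_i$ with that classical type has dimension $[F:\Q]/2$. By the theory of Shimura and Taniyama \cite[\S7]{ST}, its Hecke characters have the types $\tau T_i$ for $\tau\in\Hom(F,\Qb)$. Take $B=\prod B_i$.
\end{proof}

\subsection{One CM type is not enough}

\begin{prop}\label{prop:example}
For each $g$ there are a number field $K$, a $g$-dimensional $A/K$, and for every $\ell$ a mod-$\ell$ associated character $\psi_\ell$ of $A$ of degree $g$, with the following property. Suppose that $\psi^a\equiv\psi_{F,T}^b$ for infinitely many $\ell$, where $\psi$ is $\psi_\ell$ or $\cyc_\ell^g\psi_\ell^{-1}$, the type $(F,T)$ is rational over $K$, and $a>0$, $b$ and $\dim(F,T)$ are bounded. Then $\dim(F,T)\ge2^{g-1}g$ for all but finitely many of these $\ell$.
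\end{prop}

\begin{proof}
Let $F_1,\dots,F_g$ be imaginary quadratic fields whose compositum has degree $2^g$. Choose $K$ containing them, over which there are elliptic curves $E_j$ with complex multiplication by $F_j$, and put $A=\prod E_j$. One of the two Hecke characters of $E_j$ has as its type the indicator function of $G_{F_j}$. Let $\psi_\ell$ be the reduction of the product of these $g$ characters. The type of this product is
\[S(\sigma)=\#\{j:\sigma|_{F_j}=\mathrm{id}\}.\]
It has weight $g$ and takes the value $1$. It takes the value $g$ exactly on $G_{F_1\cdots F_g}$, so $F_S=F_1\cdots F_g$. The type $g-S$, which corresponds to $\cyc_\ell^g\psi_\ell^{-1}$, is conjugate to $S$. We may therefore assume $\psi=\psi_\ell$.

There are finitely many possibilities for $(a,b,T)$, and we may assume that $\#\mu(F)$ divides a fixed integer $u$. Suppose one triple occurs for infinitely many $\ell$. For totally positive $x$ congruent to $1$ modulo the conductors, $x^{u(aS-bT)}$ is then congruent to $1$ modulo infinitely many primes, so it equals $1$. Such $x$ are Zariski dense in the torus defined by $K^\times$, so $aS=bT$. Since $T$ is integral, it is a positive integer multiple of $S$. Hence $[F:\Q]\ge2^g$ and $T$ has weight at least $g$.
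\end{proof}

\section{Associated Characters: Local Conditions}\label{sec:local}

\subsection{Admissible characters}

The following definition isolates what is known locally about a single associated character. It is a variant of the conditions used in \cite[\S\S4--5]{LV}.

\begin{defi}\label{def:adm}
Let $c$, $D$, $w$ be positive integers with $c$ even. A character $\psi\colon G_K\to\Fb_\ell^\times$ is \emph{$(c,D,w)$-admissible, of type $S$,} if the following hold.
\begin{enumerate}
\item[(A1)] The character $\psi^c$ is unramified outside $\ell$, so it may be evaluated on ideals prime to $\ell$. The type $S$ is a type on $K$, with $cS$ integral and $0\le S\le w$. For all $x\in K^\times$ prime to $\ell$,
\[\psi^c((x))=x^{cS}\bmod\lambda.\]
\item[(A2)] For each $v\nmid\ell$ there is an $\N v$-Weil integer $\beta_v$, of weight at most $2w$ and of degree at most $D$ over $\Q$, such that $\psi^c(v)=\beta_v^c\bmod\lambda$.
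\end{enumerate}
We regard the numbers $\beta_v$ as part of the data.
\end{defi}

\subsection{Inertia above $\ell$}

Let $v\mid\ell$ be unramified over $\Q$, with residue field of order $q=\ell^f$ and inertia group $I_v$. Let $\theta_h\colon I_v\to\Fb_\ell^\times$ be the fundamental character of level $h$, given by the action on an $(\ell^h-1)$th root of $\ell$. The $f$ characters $\theta_f^{\ell^i}$ correspond to the embeddings of the residue field in $\Fb_\ell$, and thus to the $\sigma\in\Hom(K,\Qb)$ with $\sigma^{-1}\lambda=v$. We denote them by $\theta_\sigma$. Under local class field theory, $\theta_\sigma$ sends a unit $x$ to $\sigma(x)^{-1}\bmod\lambda$ \cite[\S1.5]{Serre}.

We give the cyclotomic character Hodge--Tate weight $1$.

\begin{cthm}[Caruso \cite{Caruso}; see also {\cite[\S2.4]{OT}}]
Let $V$ be a semistable $\ell$-adic representation of the Galois group of an $\ell$-adic field of absolute ramification index $e$. Suppose that its Hodge--Tate weights lie in $[0,r]$, with $er<\ell-1$. Then each character of inertia occurring in the semisimplified reduction of $V$ is a product of the fundamental characters of that field of some level, with exponents in $[0,er]$.
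\end{cthm}

\begin{lm}\label{lm:inertia}
Let $c,r\ge1$ with $cr<\ell-1$. Let $V$ be an $\ell$-adic representation of $G_{K_v}$, with Hodge--Tate weights in $[0,r]$, which is semistable over $K_v(\ell^{1/c})$. If $W$ is a $d$-dimensional subquotient of its reduction over $\Fb_\ell$, then
\[(\det W)^c|_{I_v}=\prod_\sigma\theta_\sigma^{n_\sigma}\qquad\text{with }0\le n_\sigma\le cdr.\]
\end{lm}

\begin{proof}
We may assume that $W$ is irreducible. Then $W|_{I_v}=\bigoplus_{j<d}\vartheta^{q^j}$ for a tame character $\vartheta$ with $\vartheta^{q^d}=\vartheta$.

If $s\in I_v$, then $s^c$ lies in the inertia group of $K_v(\ell^{1/c})$. The fundamental character of level $h$ of that field takes the value $\theta_h(s)$ at $s^c$. So Caruso's theorem shows that, for some $h$, the character $\vartheta^c$ is a power of $\theta_h$ whose exponent has all its base-$\ell$ digits in $[0,cr]$. Passing to a multiple of the level repeats the digits periodically. Since $\vartheta^c$ is also a power of $\theta_{fd}$, comparison at a common level gives
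\[\vartheta^c=\theta_{fd}^{\sum_{i<fd}a_i\ell^i},\qquad0\le a_i\le cr.\]
Now $\theta_{fd}^{1+q+\dots+q^{d-1}}=\theta_f$. Hence $(\det W)^c|_{I_v}=\prod_{i<fd}(\theta_f^{\ell^i})^{a_i}$, and we collect the indices $i$ modulo $f$.
\end{proof}

\begin{lm}\label{lm:A1}
Let $c$ be even, $r\ge1$, $cr<\ell-1$ and $\ell\nmid\Delta_K$. Let $V$ be an $\ell$-adic representation of $G_K$ which satisfies the hypothesis of Lemma~\ref{lm:inertia} at each $v\mid\ell$. Suppose that at each $v\nmid\ell$ the eigenvalues of all elements of $I_v$ are $c$th roots of unity. Then the determinant $\psi$ of a $d$-dimensional subquotient of the reduction of $V$ satisfies \textup{(A1)}, with $w=dr$ and $S(\sigma)=n_\sigma/c$.
\end{lm}

\begin{proof}
The character $\psi^c$ is unramified at $v\nmid\ell$. It is trivial at the infinite places because $c$ is even. Evaluating it on the principal id\`ele $x$ gives $\psi^c((x))\prod_\sigma\sigma(x)^{-n_\sigma}=1$ in $\Fb_\ell$.
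\end{proof}

To check the hypothesis at $\ell$ we will use the following remark.

\begin{rem}\label{rem:tame}
Let $v\mid\ell$ be unramified and $\ell\nmid c$. A finite quotient of $I_v$ of exponent dividing $c$ is tame, hence cyclic of order dividing $c$. The inertia group of $K_v(\ell^{1/c})$ therefore has trivial image in it.
\end{rem}

\subsection{Abelian varieties}\label{sec:avlocal}

We recall Grothendieck's results \cite[Exp.~IX, 3.5, 4.3 and 4.4]{SGA7}. Let $v\nmid\ell$. Each element of $I_v$ acts on $V_\ell(A)$ with an integral characteristic polynomial, whose roots are roots of unity. Their orders thus divide $c_g$. The action of $I_v$ is unipotent if and only if $A$ is semistable at $v$. Any lift $\pi_v$ of Frobenius also has an integral characteristic polynomial, of degree $2g$. For some $t$, its roots consist of $t$ roots of unity, $t$ roots of unity multiplied by $\N v$, and $2(g-t)$ $\N v$-Weil integers of weight one.

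\begin{prop}\label{prop:avadm}
Let $\ell>c_g+1$ and $\ell\nmid\Delta_K$. A mod-$\ell$ associated character $\psi=\det W$ of $A$ of degree $d\ge1$ is $(c_g,\binom{2g}{d},d)$-admissible. For $\beta_v$ we may take the product of any $d$ of the $2g$ roots of the characteristic polynomial of $\pi_v$ which reduce to the eigenvalues of $\pi_v$ on $W$.
\end{prop}

\begin{proof}
Such a product has at most $\binom{2g}{d}$ conjugates, which gives (A2). Let $v\mid\ell$, and choose a prime $\ell'\ne\ell$. The group $I_v$ acts on the semisimplification of $V_{\ell'}(A)|_{I_v}$ through a finite group of exponent dividing $c_g$. By Remark~\ref{rem:tame}, $A$ is semistable over $K_v(\ell^{1/c_g})$. Over that field $V_\ell(A)$ is therefore a semistable representation, with Hodge--Tate weights $0$ and $1$ (see \cite{CI}). Now Lemma~\ref{lm:A1} gives (A1).
\end{proof}

\section{Associated Characters: The Global Argument}\label{sec:global}

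We need two estimates, whose proofs are given in Section~\ref{sec:effective}. In both, $\kappa\ge1$ is an effectively computable constant depending only on $n$.

\begin{prop}\label{prop:gens}
Let $Y\ge(2\Delta_K)^\kappa$, and let $\mathcal P$ be the set of primes of $K$ of norm at most $Y$. Then $\mathcal P$ generates $\Cl(K)$. The group of $\mathcal P$-units of $K$ is generated by elements $x$ such that $|\sigma(x)|\le Y^2$ for all $\sigma$, and $(x)=\fb\fc^{-1}$ where $\fb$ and $\fc$ are each a product of at most $\kappa$ primes of $\mathcal P$.
\end{prop}

\begin{lm}\label{lm:linnik}
Let $K\subset K'\subset\Kg$. Every ideal class of $K'$ contains a prime of degree one lying above a rational prime $p\nmid\Delta_K$ with $p\le(2\Delta_K)^\kappa$.
\end{lm}

\subsection{Lifting to characteristic zero}

\begin{prop}\label{prop:lift}
There is an effectively computable $C_0=C_0(n,c,D,w)$ with the following property. Let $\ell>(2\Delta_K)^{C_0}$, and let $\psi$ be $(c,D,w)$-admissible of type $S$. Then there is an unramified Hecke character $\chi$ of $K$, of type $cS$, such that $\psi^c\equiv\chi$ and
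\[\chi(v)=\beta_v^c\qquad\text{whenever }\N v\le\ell^{1/C_0}.\]
\end{prop}

\begin{proof}
Let $(2\Delta_K)^\kappa\le Y<\ell$, and let $\mathcal P$ be as in Proposition~\ref{prop:gens}. Extend $v\mapsto\beta_v$ to a homomorphism $\beta$ on the group of ideals supported on $\mathcal P$. We claim that if $\ell$ exceeds a suitable power of $Y$, then
\begin{equation}\label{eq:exact}
x^{cS}=\beta((x))^c\qquad\text{for every $\mathcal P$-unit }x.
\end{equation}

It suffices to treat a generator $x$ as in Proposition~\ref{prop:gens}, with $(x)=\fb\fc^{-1}$. Put $z=\N\fc\le Y^\kappa$, so that $zx\in\cO_K$, and consider
\[\xi=(zx)^{cS}\beta(\fc)^c-z^{cS}\beta(\fb)^c.\]
This is an algebraic integer, and $\xi\equiv0\pmod\lambda$ by (A1) and (A2). It involves at most $2\kappa$ of the numbers $\beta_v$, so its degree is at most $n!\,D^{2\kappa}$. All its conjugates have absolute value at most $2Y^{cw(n(\kappa+2)+\kappa)}$. Hence its norm is an integer divisible by $\ell$, of absolute value at most $Y^{C'}$, where $C'$ depends only on $n,c,D,w$. If $\ell>Y^{C'}$, it follows that $\xi=0$, which is \eqref{eq:exact}.

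Take $C_0=\kappa(C'+1)$ and $Y=\ell^{1/(C'+1)}$. These choices meet all the conditions above, and $Y\ge\ell^{1/C_0}$. Every ideal of $K$ has the form $(y)\fa$ with $\fa$ supported on $\mathcal P$. Define
\[\chi((y)\fa)=y^{cS}\beta(\fa)^c.\]
By \eqref{eq:exact} this is well defined. It is an unramified Hecke character of type $cS$, with the required values on $\mathcal P$. If the ideal $(y)\fa$ is prime to $\ell$, then so is $y$. Hence (A1) and (A2) give $\psi^c\equiv\chi$.
\end{proof}

From now on, ``$\ell$ is large'' means that $\ell>(2\Delta_K)^C$ for a suitable effectively computable $C\ge\kappa C_0$ depending only on $n,c,D,w$. We call $v$ \emph{small} if $\N v\le\ell^{1/C_0}$. For large $\ell$, the primes of $K$ below those given by Lemma~\ref{lm:linnik} are small. By Proposition~\ref{prop:lift} and Lemma~\ref{lm:slope},
\begin{equation}\label{eq:slope}
S=f_{\beta_v}\qquad\text{for every small prime $v$ of degree one.}
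\end{equation}
In particular $S$ is balanced, of integer weight at most $2w$, and $F_S\subset\Q(\beta_v)$ for each such $v$.

\subsection{One character at a time}

The next proposition follows the argument of \cite[\S5]{LV}. For abelian varieties it gives a statement of the form \eqref{eq:LV} in the polynomial range of $\ell$.

\begin{prop}\label{prop:single}
Let $\ell$ be large, let $\psi$ be $(c,D,w)$-admissible of type $S$, and put $F=F_S$ and $u=\lcm(c,c(D))$. There is a positive integer $e$ with $e[F:\Q]\le D$ such that $(F,eS)$ is a CM type of dimension at most $wD$, rational over $K$, and $\psi^{eu}\equiv\psi_{F,eS}^u$.
\end{prop}

\begin{proof}
Let $e_0$ be the least positive integer with $e_0S$ integral. Let $e_1$ be the exponent of $\Cl(K)/H_K(F,e_0S)$, and put $e=e_0e_1$. Since $\fa^{eS}=(\fa^{e_1})^{e_0S}$, the CM type $(F,eS)$ is rational over $K$.

Let $v$ be a prime of $K$ given by Lemma~\ref{lm:linnik}. Put $h=[\Q(\beta_v):F]$, and let $\gamma$ be the norm of $\beta_v$ to $F$. Since $G_F$ fixes $S$, equation \eqref{eq:slope} gives $f_\gamma=hS$. This type is integral, because $\gamma\in\Kg$ and $p$ is unramified in $\Kg$. So $e_0\mid h$. By Lemma~\ref{lm:slope}, $\gamma$ shows that the class of $v^{h/e_0}$ lies in $H_K(F,e_0S)$. Choosing $v$ of order $e_1$ modulo this subgroup, we find that $e\mid h$. Thus $e[F:\Q]\le D$. The weight of $eS$ is at most $2we$, which gives the bound on the dimension.

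Now let $v$ be given by Lemma~\ref{lm:linnik} in an arbitrary class, and let $\gamma_v\in F$ satisfy \eqref{eq:gamma} for $v$ and $eS$. Then $\beta_v^e/\gamma_v$ is a unit of $\Q(\beta_v)$ all of whose conjugates have absolute value $1$. It is therefore a root of unity of order dividing $c(D)$. With $\chi$ as in Proposition~\ref{prop:lift}, we get $\chi(v)^{eu/c}=\gamma_v^u$. So the unramified characters $\chi^{eu/c}$ and $\psi_{F,eS}^u$ have the same type and agree on a representative of each ideal class. They are therefore equal.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:mainproof}

Let $c=c_g$ and let $\ell$ be large. Let $W_1,\dots,W_s$ be the Jordan--H\"older factors of $A[\ell]\otimes\Fb_\ell$, listed with multiplicity, and put $\psi_i=\det W_i$. Every associated character of $A$ is the product of a subfamily of the $\psi_i$.

For each $v\nmid\ell$ choose a lift $\pi_v$ of Frobenius, with eigenvalues $\alpha_{v,1},\dots,\alpha_{v,2g}$ on $V_\ell(A)$. Partition $\{1,\dots,2g\}$ into sets $J_{v,1},\dots,J_{v,s}$, so that the $\alpha_{v,x}$ with $x\in J_{v,i}$ reduce to the eigenvalues of $\pi_v$ on $W_i$. Put
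\[\beta_{v,i}=\prod_{x\in J_{v,i}}\alpha_{v,x}.\]
Propositions~\ref{prop:avadm} and~\ref{prop:lift} give types $S_i$ and unramified Hecke characters $\chi_i$ of type $cS_i$. They satisfy $\psi_i^c\equiv\chi_i$, and $\chi_i(v)=\beta_{v,i}^c$ for small $v$.

\paragraph{Step 1: The field of the types.}
Let $M\subset\Kg$ be the Galois closure of the compositum of the fields $F_{S_i}$. It is $\Q$ or a CM field. By \eqref{eq:slope}, $M$ lies in the field generated by the $\alpha_{v,x}$ for any one small prime $v$ of degree one. Hence
\[[M:\Q]\le(2g)!.\]
Put $K'=KM$. In each ideal class of $K'$ choose a prime $v'$ as in Lemma~\ref{lm:linnik}.

\paragraph{Step 2: The CM types attached to one prime.}
Fix one of the chosen primes $v'$. Let $v$ and $p$ be the primes of $K$ and $\Q$ below it, and define the types $f_\alpha$ using a valuation above $v'$. Let $P$ be the monic polynomial whose roots are the $\alpha_{v,x}$ of weight one. It has integer coefficients and degree $2(g-t)$.

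Write $P=\prod_jP_j$ with the $P_j$ monic and irreducible over $\Q$, repetitions allowed. For each $j$, choose a monic factor $Q_j$ of $P_j$ which is irreducible over $M$. Let $m_j$ be its degree, and let $F_j\subset M$ be the field generated by its coefficients. Since $M$ is Galois over $\Q$,
\[P=\prod_j\ \prod_{\tau\in\Hom(F_j,\Qb)}\tau Q_j\]
is the factorization of $P$ into irreducibles over $M$. In particular
\begin{equation}\label{eq:dim}
t+\sum_j\tfrac12m_j[F_j:\Q]=g.
\end{equation}

Let $\gamma_j\in F_j$ be the product of the roots of $Q_j$. It is a $p$-Weil integer of weight $m_j$. Put $T_j=f_{\gamma_j}$. This type is nonnegative and balanced of weight $m_j$. It satisfies $F_{T_j}\subset F_j\subset M$, so it is a type on $M$ and hence on $K'$. It is integral because $p$ is unramified in $M$. By Lemma~\ref{lm:slope}, applied over $K'$, we have $(\gamma_j)=(v')^{T_j}$.

If $F_j$ is a CM field, it follows that $(F_j,T_j)$ is a CM type and that
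\begin{equation}\label{eq:class}
[v']\in H_{K'}(F_j,T_j).
\end{equation}
Otherwise $F_j$ is totally real, and $T_j$ is the constant $m_j/2$.

\paragraph{Step 3: Averaging.}
By \eqref{eq:slope},
\[S_i=\sum_{x\in J_{v,i}}f_{\alpha_{v,x}}.\]
Average this identity over $G_M$, which acts on its terms through a finite quotient. The left side is fixed, by the definition of $M$. A root of weight $0$ contributes the constant $0$, and a root of weight $2$ contributes the constant $1$. The group $G_M$ permutes the $m_j$ roots of $\tau Q_j$ transitively, and their product is $\tau\gamma_j$. So each of these roots contributes $\tau T_j/m_j$. We obtain
\begin{equation}\label{eq:average}
S_i=k_i+\sum_{j,\tau}\frac{k_{i,j,\tau}}{m_j}\,\tau T_j.
\end{equation}
Here we have assigned each index of weight one to a factor $\tau Q_j$, and $k_{i,j,\tau}$ is the number of indices in $J_{v,i}$ assigned to that factor. The number of indices of weight $2$ in $J_{v,i}$ is $k_i$. Writing $k_i'$ for the number of weight $0$, we have
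\begin{equation}\label{eq:counts}
\sum_ik_{i,j,\tau}=m_j,\qquad\sum_ik_i=\sum_ik_i'=t,\qquad k_i+k_i'+\sum_{j,\tau}k_{i,j,\tau}=\dim W_i.
\end{equation}

Whenever $F_j$ is totally real, we now replace $(F_j,T_j)$ by $[F_j:\Q]$ copies of $(\Q,T_j)$, one for each $\tau$. The type $(\Q,T_j)$ is rational over every number field. After this change all the pairs are CM types, and \eqref{eq:dim}--\eqref{eq:counts} hold.

\paragraph{Step 4: Choosing the prime.}
We have attached to each class in $\Cl(K')$ a datum
\[\big(t,\ (F_j,T_j)_j,\ (k_i,k_i',k_{i,j,\tau})_{i,j,\tau}\big).\]
The $F_j$ are subfields of $M$, and the $T_j$ are functions from $\Gal(M/\Q)$ to $\{0,\dots,2g\}$. There are at most $2g$ indices $i$ and at most $2g$ indices $j$. So the number of possible data is at most a constant $N_g$ depending only on $g$.

Fix a datum which occurs for at least $\#\Cl(K')/N_g$ classes. By \eqref{eq:class}, all these classes lie in the subgroup
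\[H=\bigcap_jH_{K'}(F_j,T_j).\]
Hence $[\Cl(K'):H]\le N_g$.

\paragraph{Step 5: The field $L$.}
On the ideals of $K'$ with class in $H$, define
\[\chi_i'=\N^{ck_i}\prod_{j,\tau}\big(\tau\psi_{F_j,T_j}\big)^{ck_{i,j,\tau}/m_j}.\]
This homomorphism takes values in $M^\times$. By \eqref{eq:average}, it agrees with $\chi_i\circ\N_{K'/K}$ on principal ideals. So $\eta_i=(\chi_i\circ\N_{K'/K})/\chi_i'$ is a character of the finite group $H$.

Evaluate $\eta_i$ on any class in $H$, using the prime $v'$ chosen in that class. The value is $\beta_{v,i}^c/\chi_i'(v')$. It is a root of unity in $M(\beta_{v,i})$, a field of degree at most $(2g)!^2$. Hence the order of $\eta_i$ divides $c((2g)!^2)$. It follows that $H'=\bigcap_i\ker\eta_i$ has index in $\Cl(K')$ bounded in terms of $g$.

Let $L/K'$ be the unramified abelian extension corresponding to $H'$. Since $[K':K]\le(2g)!$, we have $[L:K]\le C_1(g)$. The norm to $K'$ of every ideal of $L$ has class in $H'$. Therefore each $(F_j,T_j)$ is rational over $L$, and
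\[\chi_i\circ\N_{L/K}=\chi_i'\circ\N_{L/K'}.\]
Reducing modulo $\lambda$ gives \eqref{eq:main} for $\psi_i$. Multiplying over a subfamily of the $\psi_i$ gives \eqref{eq:main} for any associated character, and \eqref{eq:counts} gives the conditions on the exponents. \qed

\subsection{Consequences}

\begin{proof}[Proof of Corollary~\ref{cor:cyc}]
All the $F_j$ in Theorem~\ref{thm:main} equal $\Q$, so $T_j=m_j/2$. The right side of \eqref{eq:main} is then $\cyc_\ell^{ac_g/2}$, where $a=2k+\sum k_{j,\tau}\le2d$. A character of $G_K$ which is trivial on $G_L$ has order at most $[L:K]$.
\end{proof}

For Theorems~\ref{thm:simple} and~\ref{thm:equal}, it is enough to prove the corresponding identities of types. Indeed, there are finitely many types $S$ on $K$ with $cS$ integral and $0\le S\le2g$. There are also finitely many unramified Hecke characters $\chi$ of each type $cS$. Whether a CM variety $B$ satisfies the required identities depends only on the set of types $S$ concerned. So we may choose $B$ from a finite set depending only on $K$ and $g$. Take $K^\sharp$ so large that these $B$ are CM varieties over it, and that over it each $\chi$ agrees with every product of $c$ associated characters of such a $B$ having the same type. This field does not depend on $\ell$ or $A$.

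\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Take the CM types found in Section~\ref{sec:mainproof}, and add $t$ copies of $(\Q,1)$. Let $B$ be the product of the CM varieties which Lemma~\ref{lm:realize} attaches to them. Then $\dim B=g$. By \eqref{eq:average}, the type $S$ of an associated character satisfies
\[cS=ck+\sum_{j,\tau}n_{j,\tau}\,\tau T_j,\]
where $0\le k\le t$ and the $n_{j,\tau}=ck_{j,\tau}/m_j$ are integers in $[0,c]$. For $1\le a\le c$, put
\[T^{(a)}=k+\sum_{n_{j,\tau}\ge a}\tau T_j.\]
Then $T^{(a)}\in\cT(B)$ and $cS=T^{(1)}+\dots+T^{(c)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equal}]
(1) We show that the type $S$ of $\psi$ may be taken integral. If $A$ is semistable above $\ell$, this follows from Lemma~\ref{lm:inertia}, applied with $c=1$. Suppose that $\ell$ splits completely in $K(\mu_c)$. Then $c\mid\ell-1$, and each $v\mid\ell$ corresponds to a single embedding $\sigma$. Since $\psi$ is a character of the whole group $G_{K_v}=G_{\Q_\ell}$, we have $\psi|_{I_v}=\theta_\sigma^h$ for some integer $h$. Hence $cS(\sigma)\equiv ch\pmod{\ell-1}$, and so $S(\sigma)\in\Z$.

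By \eqref{eq:slope}, $(F_S,S)$ is now a CM type of weight at most $2d$ with $[F_S:\Q]\le\binom{2g}{d}$. If $d=1$, then $S$ takes values in $\{0,1\}$. In that case either $S$ is constant and the dimension is at most $1$, or $S$ has weight one and the dimension is at most $g$. Lemma~\ref{lm:realize} gives a CM variety $B$ of the required dimension with $S\in\cT(B)$.

(2) The prime $v$ is small and of degree one. By hypothesis, $f_\alpha$ takes values in $\{0,1\}$ for each eigenvalue $\alpha$ of $\pi_v$. If $\alpha$ has weight one, it is not real, since otherwise $f_\alpha=1/2$. So $(\Q(\alpha),f_\alpha)$ is a CM type of weight one. Take one such type for each irreducible factor over $\Q$, with multiplicity, of the weight one part of the characteristic polynomial of $\pi_v$. Add $t$ copies of $(\Q,1)$, where $t$ is the number of eigenvalues of weight $2$. The product $B$ of the corresponding CM varieties has dimension $g$, and $\cT(B)$ contains the sum of the $f_\alpha$ over any subfamily of the eigenvalues. By \eqref{eq:slope}, it contains the type of every associated character of $A$.
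\end{proof}

\begin{rem}\label{rem:limit}
Equal exponents require an integral type, and admissibility alone does not give this. Let $K=\Q$, $\ell\equiv3\pmod4$ and $\psi=\cyc_\ell^{(\ell+1)/4}$. Then $\psi^4=\cyc_\ell^2$ and $\psi(\Frob_p)^2=\pm p$. So $\psi$ is $(4,2,1)$-admissible of type $1/2$, with $\beta_p=\sqrt{\pm p}$. To exclude such characters for all $g$ would require information beyond Definition~\ref{def:adm}.
\end{rem}

\section{The Case of Higher Cohomology}\label{sec:higher}

Fix $k\ge1$ and $\delta$. A smooth equidimensional complex projective variety of dimension at most $k$ and degree at most $\delta$ embeds in $\mathbb P^{2k+1}$ with the same degree. Such varieties form finitely many algebraic families, so they have finitely many homeomorphism types. Hence there is a bound $b=b(k,\delta)$ for the sum of their Betti numbers. Their integral cohomology has no $\ell$-torsion once $\ell$ exceeds a constant depending on $k$ and $\delta$.

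\subsection{Eigenvalues at places of bad reduction}

Let $X$ be smooth and projective over $K_v$, and put $q=\N v$. If $v\nmid\ell$, write $\mathcal H^i(X)$ for $H^i(X_{\overline K_v},\Q_\ell)$. If $v\mid\ell$, this representation is potentially semistable, by the theorems of Tsuji and de Jong. In that case we write $\mathcal H^i(X)$ for its Fontaine module $D_{\mathrm{pst}}$, on which $I_v$ acts linearly through a finite quotient.

\begin{cthm}[Ochiai \cite{Ochiai}]
Let $s\in I_v$, or let $v\nmid\ell$ and let $s$ lift a positive power of the geometric Frobenius. Then $\sum_i(-1)^i\Tr(s\mid\mathcal H^i(X))$ is a rational integer. If $v\nmid\ell$ and $s$ lifts the geometric Frobenius, then its eigenvalues on each $\mathcal H^i(X)$ are $q$-Weil integers.
\end{cthm}

Rationality of the individual traces is not known in general. The following weaker fact will be enough.

\begin{lm}\label{lm:degree}
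Let $X/K_v$ be smooth, projective and equidimensional, of dimension at most $k$ and degree at most $\delta$. For $s$ as in Ochiai's theorem, every eigenvalue of $s$ on every $\mathcal H^i(X)$ is algebraic of degree at most $b$ over $\Q$.
\end{lm}

\begin{proof}
Apply Ochiai's theorem to the positive powers of $s$. It shows that the rational function
\[R(z)=\prod_i\det\big(1-zs\mid\mathcal H^i(X)\big)^{(-1)^{i+1}}\]
has a power series expansion with rational coefficients. Hence $R\in\Q(z)$. In lowest terms its numerator and denominator have degree at most $b$. So its zeros and poles are algebraic of degree at most $b$.

We argue by induction on $h=\dim X$. If $h=0$, every eigenvalue is the inverse of a pole of $R$. Let $h>0$, and choose a smooth hyperplane section $X'$ over $K_v$. For $i<h$, the weak Lefschetz theorem embeds $\mathcal H^i(X)$ in $\mathcal H^i(X')$, and the induction hypothesis applies. For $i>h$, Poincar\'e duality shows that each eigenvalue on $\mathcal H^i(X)$ is a power of $q$ divided by an eigenvalue on $\mathcal H^{2h-i}(X)$. Both steps are valid when $v\mid\ell$, because $D_{\mathrm{pst}}$ is an exact tensor functor.

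Finally, let $\alpha$ be an eigenvalue on $\mathcal H^h(X)$. If it also occurs in another degree, it has already been treated. If not, it does not cancel, and $\alpha^{-1}$ is a zero or a pole of $R$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:higher}}

We may assume $k\ge1$. Put $c=c(b)$, and let $V$ be the dual of $H^r(X_{\overline K},\Q_\ell)$. Its Hodge--Tate weights lie in $[0,k]$. By taking $C$ large we may assume that $ck<\ell-1$, that $\ell\nmid\Delta_K$, and that the cohomology of $X$ has no $\ell$-torsion. Then $H_r(X,\F_\ell)$ is the reduction of a lattice in $V$.

At each finite place $v$, the eigenvalues of the elements of $I_v$ on $\mathcal H^r(X)$ are roots of unity. For $v\nmid\ell$ this is Grothendieck's monodromy theorem \cite[Appendix]{ST}. By Lemma~\ref{lm:degree} their orders divide $c$. For $v\mid\ell$, the finite group through which $I_v$ acts on $\mathcal H^r(X)$ thus has exponent dividing $c$. By Remark~\ref{rem:tame}, $V$ is semistable over $K_v(\ell^{1/c})$. Since $\dim V\le b$, Lemma~\ref{lm:A1} shows that $\psi$ satisfies (A1) with $w=bk$.

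Let $v\nmid\ell$. The eigenvalues of an arithmetic Frobenius lift on $V$ are those of a geometric Frobenius lift on $\mathcal H^r(X)$. So they are $\N v$-Weil integers of degree at most $b$. If $\alpha$ is one of them, then $(\N v)^k/\alpha$ is an algebraic integer by duality, so $\alpha$ has weight at most $2k$. The value of $\psi$ at the Frobenius lift is the reduction of a product of at most $b$ such eigenvalues. This gives (A2) with $D=b^b$ and $w=bk$.

Thus $\psi$ is $(c,b^b,bk)$-admissible, and the theorem follows from Proposition~\ref{prop:single}. \qed

\section{Effective Estimates}\label{sec:effective}

In the first three subsections, implied constants are effectively computable and depend only on $n$. We write $Z=2\Delta_K$, so that such constants can be absorbed into powers of $Z$.

\subsection{Small elements with few prime factors}

Let $\mathcal D$ be the group of pairs $(\fa,\rho)$, where $\fa$ is a fractional ideal of $K$, and $\rho=(\rho_\sigma)$ is a family of positive reals indexed by $\Hom(K,\mathbb C)$, with $\rho_{\bar\sigma}=\rho_\sigma$ and $\prod\rho_\sigma=\N\fa$. This is the group of Arakelov divisors of degree zero.

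\begin{lm}\label{lm:sieve}
There is an effectively computable $\kappa_0=\kappa_0(n)$ with the following property. For each $(\fa,\rho)\in\mathcal D$ there is a nonzero $x\in\fa$ such that $|\sigma(x)|\le Z^{\kappa_0}\rho_\sigma$ for all $\sigma$, and $x\fa^{-1}$ is a product of at most $\kappa_0$ primes, counted with multiplicity.
\end{lm}

\begin{proof}
Give $K\otimes\mathbb R$ the norm $\|x\|^2=\sum_\sigma|\sigma(x)/\rho_\sigma|^2$. The lattice $\fa$ has covolume $\sqrt{\Delta_K}$. Its nonzero elements satisfy $\|x\|\ge1$, because $\prod|\sigma(x)|\ge\N\fa$. A reduced basis $\omega_1,\dots,\omega_n$ has $\prod\|\omega_i\|\ll\sqrt{\Delta_K}$, and therefore $\|\omega_i\|\ll\sqrt{\Delta_K}$ for each $i$.

We sieve the $R^n$ elements $x=\sum u_i\omega_i$ with integers $1\le u_i\le R$. Whether $p$ divides $\N(x\fa^{-1})$ depends only on the class of $x$ in $\fa/p\fa$. The proportion $h(p)$ of classes for which it does satisfies
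\[1-h(p)=\prod_{v\mid p}\Big(1-\frac1{\N v}\Big)\ge\Big(1-\frac1p\Big)^n.\]
So the sieve has dimension at most $n$, uniformly in $K$. Extend $h$ multiplicatively. For squarefree $m\le R$, counting in residue classes modulo $m$ shows that the number of our $x$ with $m\mid\N(x\fa^{-1})$ is $h(m)R^n+O(mR^{n-1})$.

The fundamental lemma of the sieve \cite[Lemma~6.3]{IK} now gives $s=s(n)$ with the following property. For $z\ge2$ and $R\ge z^s$, the number of our $x$ for which $\N(x\fa^{-1})$ has no prime factor below $z$ is at least
\[\frac12R^n\prod_{p<z}(1-h(p))-O\Big(\sum_{m<z^s}mR^{n-1}\Big).\]
Take $R=\lceil z^{2s+1}\rceil$. The first term is $\gg R^n(\log z)^{-n}$ and the second is $O(R^n/z)$. So the count is positive for all $z\ge z_0(n)$. Take $z=\max(z_0,Z)$, and let $x$ be an element counted.

Then $\|x\|\ll R\sqrt{\Delta_K}$, so $\|x\|\le z^{O(1)}\le Z^{O(1)}$. The integral ideal $x\fa^{-1}$ has norm at most $\|x\|^n\le z^{O(1)}$, and each of its prime factors has norm at least $z$. Hence it has $O(1)$ prime factors.
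\end{proof}

\subsection{Proof of Proposition~\ref{prop:gens}}

Without the bound on the number of prime factors, this is essentially \cite[Theorem~6.2]{Lenstra}. We use Lemma~\ref{lm:sieve} in place of Minkowski's theorem.

Let $\kappa\ge n\kappa_0+1$. Call $x$ \emph{reduced} for $(\fa,\rho)$ if it satisfies the conclusion of Lemma~\ref{lm:sieve}. In that case $1\le\N(x\fa^{-1})\le Z^{n\kappa_0}\le Y$. Hence $x\fa^{-1}$ is supported on $\mathcal P$, which shows that $\mathcal P$ generates the class group. The lower bound on the norm also gives
\begin{equation}\label{eq:reduced}
Z^{-(n-1)\kappa_0}\le|\sigma(x)|/\rho_\sigma\le Z^{\kappa_0}.
\end{equation}

Call an element of $\mathcal D$ a \emph{step} if it is $(v,((\N v)^{1/n})_\sigma)^{\pm1}$ with $v\in\mathcal P$, or if it is $(\cO_K,\rho)$ with $1/2\le\rho_\sigma\le2$ for all $\sigma$. Every pair whose ideal is supported on $\mathcal P$ is a product of steps.

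Let $y$ be a $\mathcal P$-unit. Write the pair $((y),(|\sigma(y)|)_\sigma)$ as a product of $N\ge1$ steps, with partial products $(\fa_i,\rho_i)$ for $0\le i\le N$. Choose $x_i$ reduced for $(\fa_i,\rho_i)$. We may take $x_0=1$ and $x_N=y$, so that
\[y=\prod_{i=1}^Nx_i/x_{i-1}.\]
The ideal generated by $x_i/x_{i-1}$ is
\[(x_i\fa_i^{-1})\,(x_{i-1}\fa_{i-1}^{-1})^{-1}\,(\fa_i\fa_{i-1}^{-1}).\]
It is a quotient of two products of at most $\kappa_0+1$ primes of $\mathcal P$. By \eqref{eq:reduced},
\[|\sigma(x_i/x_{i-1})|\le Z^{n\kappa_0}\rho_{i,\sigma}/\rho_{i-1,\sigma}\le Y^2.\]
So $y$ is a product of elements of the required kind. \qed

\subsection{Proof of Lemma~\ref{lm:linnik}}

We use the following form of Linnik's theorem.

\begin{cthm}[Weiss \cite{Weiss}; Thorner--Zaman {\cite[Theorem~1.1]{TZ}}]
Let $E/K'$ be an abelian extension of number fields. Put $n'=[K':\Q]$, and let $Q$ be the largest norm of the conductor of a character of $\Gal(E/K')$. Each element of $\Gal(E/K')$ is the Frobenius of a prime of $K'$, unramified in $E$, whose norm is a rational prime
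\[p\ll\Delta_{K'}^{694}Q^{521}+\Delta_{K'}^{232}Q^{367}(n')^{290n'}.\]
The implied constant is absolute and effectively computable.
\end{cthm}

The root discriminant of a compositum is at most the product of the root discriminants of its factors. So for $K'\subset\Kg$ we have $\Delta_{K'}\le\Delta_K^{n!}$.

Put $m=\Delta_K^{n'+1}$, and let $E$ be the compositum of $K'(\mu_m)$ and the Hilbert class field of $K'$. Then $Q\le m^{n'}$. A prime $p\mid\Delta_K$ has ramification index at least $2^{n'}>n'$ in $\Q(\mu_m)$, so every prime of $K'$ above it ramifies in $E$. The theorem therefore gives, in each ideal class of $K'$, a prime of norm $p\le Z^{O(1)}$ with $p\nmid\Delta_K$. Such a $p$ is unramified in $\Kg$, so the prime has degree one. Increasing $\kappa$ if necessary completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:list}}

Implied constants may now depend on $n$, $g$ and $\theta$. Keep the notation of Section~\ref{sec:mainproof}. We bound $\Delta_M$ by the method used in \cite{BK,Weinberger} for imaginary quadratic fields whose class groups have small exponent.

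Let $p$ be any prime which splits completely in $M$, and let $\fp$ be a prime of $M$ above it. Let $S$ be one of the types $S_i$, and put $F=F_S$. By Proposition~\ref{prop:single}, the CM type $(F,eS)$ is rational over $K$, and hence over $K'$, for some $e\le4^g$. Apply \eqref{eq:gamma} to the ideal $\fp\cO_{K'}$. With $h=[K':M]\le n$, we obtain $\gamma\in\cO_F$ such that $(\gamma)=\fp^{heS}$, where $heS$ is now viewed as a type on $M$. All conjugates of $\gamma$ have absolute value $p^{O(1)}$.

By Lemma~\ref{lm:slope}, $f_\gamma=heS$, so $\gamma$ generates $F$. Hence $\Delta_F\le p^{O(1)}$. Since $M$ is the compositum of boundedly many conjugates of such fields $F$,
\begin{equation}\label{eq:discM}
\Delta_M\le p^{O(1)}.
\end{equation}

Next we find a small split prime. Fix $\theta'$ with $\max(\theta,1/2)<\theta'<1$. By (Z) and \cite[Proposition~5.7]{IK}, we have $\zeta_M'/\zeta_M(s)\ll\log(2\Delta_M(|s|+2))$ on the line $\operatorname{Re}s=\theta'$. Moving the contour to this line in the usual integral with kernel $x^s/(s(s+1))$ gives
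\[\sum_{\N\fa\le x}\Lambda_M(\fa)\Big(1-\frac{\N\fa}{x}\Big)=\frac x2+O\big(x^{\theta'}\log2\Delta_M\big),\]
where $\Lambda_M$ is the von Mangoldt function of $M$. Proper prime powers, primes of higher residue degree and ramified primes contribute $O(\sqrt x\log x+\log\Delta_M)$. So some prime $p\ll(\log2\Delta_M)^{1/(1-\theta')}$ splits completely in $M$.

Together with \eqref{eq:discM}, this bounds $\Delta_M$ in terms of $n$ and $g$. By Hermite's theorem there are finitely many possible fields $M$. As we saw in Step~4 of Section~\ref{sec:mainproof}, each of them allows only finitely many CM types $(F_j,T_j)$. \qed

\end{document}
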